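\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sq}{\mathsf q}
\newcommand{\sn}{\mathsf n}
\newcommand{\half}{\frac12}
\newcommand{\vm}{{\vec\mu}}
\newcommand{\tD}{\widetilde\Delta}
\newcommand{\tR}{\widetilde R}
\newcommand{\tM}{\widetilde M}

\begin{document}

\title[The ADKMV Formula for Abelian Orbifolds]
{The ADKMV Formula for Abelian Orbifolds\\ ---\\ KP Integrability of the Orbifold Topological Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang, Yang and Zhou proved that the topological vertex of $\bC^3$ is a Bogoliubov transform of the $3$-component fermionic vacuum. We extend this theorem to the orbifold vertex of $[\bC^3/G]$, for every finite abelian subgroup $G\subset SL_3(\bC)$ and three arbitrary legs. The coefficients are explicit rational expressions in the colour variables and the $|G|$ vertices without legs. It follows that the orbifold vertex is a tau-function of the multi-component KP hierarchy, and we identify all of its charge sectors. We also obtain a closed formula for the three-leg $\bZ_2\times\bZ_2$ vertex, a problem raised by Bryan, Cadman and Young.
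\end{abstract}

\maketitle

\section{Introduction}

Generating series in enumerative geometry are often tau-functions, the model case being the Witten--Kontsevich theorem \cite{wit,kon}. For toric Calabi--Yau threefolds the basic series is the topological vertex $W_\vm(\sq)$ of \cite{akmv}, indexed by a triple of partitions $\vm=(\mu^1,\mu^2,\mu^3)$. Aganagic, Dijkgraaf, Klemm, Mari\~no and Vafa \cite{adkmv} predicted a formula for it in terms of three free fermions. Deng and Zhou \cite{dz1} added framings and settled the case of two legs. The full statement, together with its framed version, is the main theorem of Wang, Yang and Zhou \cite{wyz}. Throughout, indices of legs and coordinates are read modulo $3$.

\begin{Theorem}[\cite{wyz}]\label{thm:wyz}
Put $[k]=\sq^{k/2}-\sq^{-k/2}$ and $[m]!=[1]\cdots[m]$. Then
\[
W_\vm(\sq)=\langle\vm|\exp\Big(\sum_{i,j=1}^3\sum_{m,n\ge0}\mathsf A^{ij}_{mn}\,\psi^i_{-m-\half}\psi^{j*}_{-n-\half}\Big)|0\rangle,
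\]
where
\begin{equation}\label{eq:adkmv}
\begin{split}
\mathsf A^{ii}_{mn}&=\frac{(-1)^n\sq^{(m(m+1)-n(n+1))/4}}{[m+n+1]\,[m]!\,[n]!},\\
\mathsf A^{i,i\pm1}_{mn}&=\pm(-1)^n\sq^{(m(m+1)-n(n+1))/4\pm1/6}\sum_{l=0}^{\min(m,n)}\frac{\sq^{\pm(l+1)(m+n-l)/2}}{[m-l]!\,[n-l]!}.
\end{split}
\end{equation}
\end{Theorem}

Gluing carries this integrability to smooth toric Calabi--Yau threefolds; see \cite{dz2}, and \cite{wyz2} for fermion fluxes through loops of the toric diagram.

In this paper we pass from $\bC^3$ to $[\bC^3/G]$, where $G$ is any finite abelian subgroup of $SL_3(\bC)$. These are the local models of toric Calabi--Yau $3$-orbifolds. The Donaldson--Thomas vertex $V^G_\vm$ of Bryan, Cadman and Young \cite{bcy} counts 3D partitions with legs $\vm$, the boxes being coloured by the characters of $G$. For trivial $G$ it is $W_\vm$ up to normalization \cite{orv}.

Formulas for $V^G_\vm$ are available in few cases. For $\bZ_n$ acting with weights $(1,-1,0)$ there is a skew Schur function formula \cite[Theorem 12]{bcy}, and Takasaki \cite{tak} found Toda hierarchies in related crystal models. For $\bZ_2\times\bZ_2$, Young \cite{you} computed the vertex without legs. A formula with legs was anticipated in \cite{bcy}. Lin \cite{lin2} recently treated a single leg of staircase shape, and records the problem as open even for one general leg. For the remaining groups we know of no formula with legs.

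The proof in \cite{wyz} starts from the skew Schur expression for $W_\vm$. In box counting such an expression comes from slicing a 3D partition along parallel diagonal planes, and it relies on each slice having a single colour. This fails unless $G$ fixes a coordinate axis pointwise. We therefore use neither Schur functions nor vertex operators. We place all colour translates of the vertex in one family, prove that it satisfies the Pl\"ucker relations, and solve these relations after a change of variables.

We now state the results. Let $\bN=\{0,1,2,\dots\}$ and $L=\bZ^3/\bZ(1,1,1)$, and let $e_1,e_2,e_3$ be the unit vectors. A vector and its class in $L$ are denoted by the same letter. We take an independent variable $q_u$ for each $u\in L$, and write $V_\vm$ for the vertex in which the box $x\in\bN^3$ has weight $q_x$. Every $V^G_\vm$ is a specialization of it. The definition, together with that of a normalizing monomial $\sn_\vm$, is given in \S\ref{sec:vertex}. For $u\in L$ put
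\begin{equation}\label{eq:ZyD}
Z_u=\sum_{\pi}\prod_{x\in\pi}q_{u+x},\qquad
y_u=q_u\prod_{i=1}^3\frac{Z_{u+e_i}}{Z_{u-e_i}},\qquad
D_i(u)=\frac{Z_{u+e_{i+1}}Z_{u+e_{i+2}}}{Z_uZ_{u-e_i}},
\end{equation}
where $\pi$ runs over finite 3D partitions. We identify a partition $\mu$ with the set of cells $\{(a,b)\in\bN^2:a<\mu_{b+1}\}$, and for a cell $\square=(a,b)$ we write $\square_i=ae_{i+1}+be_{i+2}$. Define
\begin{equation}\label{eq:R}
R^i_\mu(u)=\sum_{\kappa}\ \prod_{\square\in\mu}\ \prod_{t=1}^{\kappa(\square)}y_{u+\square_i-te_i},
\end{equation}
summed over the maps $\kappa:\mu\to\bN$ that increase weakly along rows and columns. We need this series only when $\mu$ is empty or a hook $(m|n)=(m+1,1^n)$. Finally set
\begin{equation}\label{eq:F}
\begin{split}
F^{ii}_{mn}&=R^i_{(m|n)}(0),\\
F^{i,i+1}_{mn}&=y_0^{1/3}\sum_{l=0}^{\min(m,n)}
R^i_{(m-l)}\big(-(l+1)e_{i+2}\big)\,R^{i+1}_{(1^{n-l})}\big(-(l+1)e_{i+2}\big)
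\prod_{\substack{0\le a\le n,\ 0\le b\le m\\ \min(a,b)\le l}}y_{ae_i+be_{i+1}}^{-1},\\
F^{i,i-1}_{mn}&=-y_0^{-1/3}\sum_{l=0}^{\min(m,n)}
R^i_{(m-l)}\big((l+1)e_{i+1}\big)\,R^{i-1}_{(1^{n-l})}\big((l+1)e_{i+1}\big)
\prod_{t=1}^{l}y_{te_{i+1}}^{-1}.
\end{split}
\end{equation}

\begin{Theorem}[Orbifold ADKMV formula]\label{thm:main1}
For every triple of partitions $\vm$,
\[
\sn_\vm V_\vm=Z_0\cdot\langle\vm|\exp\Big(\sum_{i,j=1}^3\sum_{m,n\ge0}A^{ij}_{mn}\,\psi^i_{-m-\half}\psi^{j*}_{-n-\half}\Big)|0\rangle,
\]
where
\begin{equation}\label{eq:A}
A^{ij}_{mn}=(-1)^n\,F^{ij}_{mn}\prod_{a=0}^mD_i(ae_{i+1})\prod_{b=1}^nD_j(be_{j+2}).
\end{equation}
In particular this holds for $V^G_\vm$, for every finite abelian $G\subset SL_3(\bC)$.
\end{Theorem}

The framed version is Theorem \ref{thm:framed}. For trivial $G$ it gives back Theorem \ref{thm:wyz} with exactly the coefficients \eqref{eq:adkmv}; see \S\ref{sec:trivial}. For any finite $G$ the series \eqref{eq:R} can be summed, so the whole vertex is expressed in finite terms through the vertices without legs.

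\begin{Theorem}\label{thm:main2}
For every finite abelian $G\subset SL_3(\bC)$, the vertex $V^G_\vm$ is an explicit Laurent polynomial in the series $Z_r$, $r\in\widehat G$, whose coefficients are rational functions of the variables $q_r$. For $G=\bZ_2\times\bZ_2$ it is given by the closed formula \eqref{eq:klein}, for arbitrary $\mu^1,\mu^2,\mu^3$.
\end{Theorem}

A tau-function of the $3$-component KP hierarchy is a family of series indexed by charges $(c_1,c_2,c_3)\in\bZ^3$ with sum zero \cite{kv}. We identify this lattice with $L$ by
\begin{equation}\label{eq:c}
c_i(p)=p_{i+1}-p_{i+2}.
\end{equation}
The paper \cite{wyz} considers the member of charge zero. Here the other members enter the proof, and they too are vertices.

\begin{Theorem}\label{thm:main3}
The series $\sum_\vm \sn_\vm V_\vm\,s_{\mu^1}(\mathbf t^1)s_{\mu^2}(\mathbf t^2)s_{\mu^3}(\mathbf t^3)$ is the charge zero member of a tau-function of the $3$-component KP hierarchy. The Schur coefficients of the member of charge $p\in L$ are, up to signs and monomials, the translates $V_\vm|_{q_u\mapsto q_{u+p}}$. For any $N_1,N_2,N_3\ge1$, the same coefficients, indexed by the $N_i$-cores and $N_i$-quotients of the $\mu^i$ and taken with suitable signs, form a tau-function of the $(N_1+N_2+N_3)$-component KP hierarchy.
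\end{Theorem}

For $[\bC^3/G]$ the natural choice of $N_i$ is the order of the generic stabilizer on the $i$-th axis.

Several ideas used below come from earlier work. That planar dimer partition functions are Pl\"ucker coordinates goes back to Kasteleyn, Kuo \cite{kuo} and Postnikov \cite{pos}; we quote it from Speyer \cite{spe}. Jenne, Webb and Young \cite{jwy} applied the three-term relation to the uncoloured vertex, and Lin \cite{lin1} applied it to the $\bZ_n$ vertex, in order to compare them with the stable pairs vertex. The series \eqref{eq:R} is a coloured form of the one-leg stable pairs vertex \cite{pt}, and the factors $D_i$ generalize the factor $O_\nu$ in \cite[Theorem 12]{bcy}. The substitution $q\mapsto y$ has the form of the Donaldson--Thomas transformation of a quiver with potential \cite{ks,nag}. For finite planar graphs that transformation is the twist map \cite{ms,musp,clsw}. This analogy suggested the substitution, but the proof does not use wall-crossing.

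Our results concern the box counting vertex as defined in \cite{bcy}. We do not treat orbifold Gromov--Witten invariants or the signs needed for gluing, and we do not evaluate the series $Z_r$ in any new case.

The paper is laid out as follows. In \S\ref{sec:prelim} we collect facts on fermions and Pl\"ucker relations. In \S\ref{sec:statement} we define the vertex, state the framed formula and outline its proof. The Pl\"ucker relations and Theorem \ref{thm:main3} are proved in \S\ref{sec:plucker}, and Theorem \ref{thm:main1} in \S\ref{sec:proof}. In \S\ref{sec:finite} we specialize to finite groups and prove Theorem \ref{thm:main2}.

\section{Preliminaries of Free Fermions and Pl\"ucker Relations}\label{sec:prelim}

The material in this section is standard. We include enough detail to fix the signs.

\subsection{Maya diagrams}

The Maya diagram of a partition $\mu$ with charge $c\in\bZ$ is the set $\{\mu_k-k+\half+c:k\ge1\}$. Its charge is the number of its positive elements minus the number of negative half-integers missing from it.

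A \emph{site} is an element of $\{1,2,3\}\times(\bZ+\half)$, and sites are ordered lexicographically. A triple of Maya diagrams $S=(S^1,S^2,S^3)$ is regarded as a set of sites. We call it a \emph{configuration} if its total charge is zero. Every configuration has the form $S(p;\vm)$, where $p\in L$ and $S^i$ is the Maya diagram of $\mu^i$ with charge $c_i(p)$. We write $S(p)$ if all three partitions are empty, and $S_i(p;\mu)$ if $\mu^i=\mu$ and the other two are empty. For $m,n\ge0$ put
\[
S^{ij}_{mn}=\big(S(0)\cup\{(i,m+\tfrac12)\}\big)\setminus\{(j,-n-\tfrac12)\}.
\]

\subsection{Fock space and Bogoliubov transforms}

The $N$-component fermionic Fock space is freely generated from the vacuum $|0\rangle$ by the anticommuting creators $\psi^i_{-m-\half}$, $\psi^{i*}_{-m-\half}$, where $1\le i\le N$ and $m\ge0$. Infinite linear combinations are allowed. A \emph{Bogoliubov transform} is a vector
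\[
|A\rangle=\exp\Big(\sum_{i,j=1}^N\sum_{m,n\ge0}A^{ij}_{mn}\psi^i_{-m-\half}\psi^{j*}_{-n-\half}\Big)|0\rangle .
\]
The boson-fermion correspondence sends every such vector to a tau-function of the $N$-component KP hierarchy; see \cite{kv} and \cite[\S2.6]{wyz}.

Let $N=3$. A configuration $S$ determines a basis vector $|S\rangle$ up to sign: apply $\psi^i_{-s}$ for $(i,s)\in S\setminus S(0)$ and $\psi^{j*}_{s}$ for $(j,s)\in S(0)\setminus S$. The vector $|S(p;\vm)\rangle$ corresponds to $\pm s_{\mu^1}s_{\mu^2}s_{\mu^3}$ in the sector of charge $p$. For $p=0$ and Frobenius coordinates $\mu^i=(m^i_1,m^i_2,\dots|n^i_1,n^i_2,\dots)$, the plus sign is obtained for
\[
|\vm\rangle=\prod_{i,k}(-1)^{n^i_k}\psi^i_{-m^i_k-\half}\psi^{i*}_{-n^i_k-\half}|0\rangle .
\]
We denote by $\langle\vm|$ the coefficient of this vector. For an array $B=(B^{ij}_{mn})$ write
\[
\det\nolimits_\vm(B)=\det\big(B^{ij}_{m^i_k\,n^j_l}\big)_{(i,k),(j,l)} .
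\]
Expanding the exponential gives (see \cite[Proposition 5.1]{wyz})
\begin{equation}\label{eq:bogdet}
\langle\vm|A\rangle=\det\nolimits_\vm\big((-1)^nA^{ij}_{mn}\big).
\end{equation}
In the same way, the coefficient of any $|S\rangle$ in $|A\rangle$ is, up to sign, the minor of $A$ indexed by $S\setminus S(0)$ and $S(0)\setminus S$.

\subsection{Pl\"ucker families}

A function $\Delta$ from configurations to a commutative ring is a \emph{Pl\"ucker family} if
\begin{equation}\label{eq:plucker}
\sum_{\sigma\in Q\setminus P}(-1)^{\#\{\sigma'\in P\triangle Q\,:\,\sigma'<\sigma\}}\,\Delta(P\cup\{\sigma\})\,\Delta(Q\setminus\{\sigma\})=0
\end{equation}
for all triples of Maya diagrams $P$, $Q$ of total charges $-1$, $+1$. The symmetric difference $P\triangle Q$ is finite. On a finite window of sites, \eqref{eq:plucker} is the usual system of Pl\"ucker relations.

We use the following special case. Let $\sigma_1,\dots,\sigma_4$ be distinct sites, increasing up to a cyclic rotation. Let $U$ have total charge $-2$ and contain none of them. With $\Delta_{ab}=\Delta(U\cup\{\sigma_a,\sigma_b\})$,
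\begin{equation}\label{eq:three}
\Delta_{13}\Delta_{24}=\Delta_{12}\Delta_{34}+\Delta_{14}\Delta_{23}.
\end{equation}

Let $1_X$ denote the indicator function of a set $X$. A function $\phi$ from configurations to an abelian group is \emph{balanced} if the sum (or product) of $\phi(S)$ and $\phi(S')$ depends only on $1_S+1_{S'}$. In each term of \eqref{eq:plucker} the two indicator functions add up to $1_P+1_Q$. Hence multiplication by a balanced function with values in the units preserves \eqref{eq:plucker}.

\begin{Lemma}\label{lem:giambelli}
Let $\Delta$ be a Pl\"ucker family with $\Delta(S(0))=1$. Put $\epsilon_{ij}=-1$ if $j\equiv i-1\pmod 3$ and $\epsilon_{ij}=1$ otherwise, and let $B^{ij}_{mn}=\epsilon_{ij}\Delta(S^{ij}_{mn})$. Then
\[
\Delta(S(0;\vm))=\det\nolimits_\vm(B).
\]
For every $S$, the value $\Delta(S)$ is, up to sign, the coefficient of $|S\rangle$ in the Bogoliubov transform with coefficients $(-1)^nB^{ij}_{mn}$.
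\end{Lemma}

\begin{proof}
Restrict to configurations that agree with $S(0)$ outside the window $|s|<N$, with $N$ large and even. By the Pl\"ucker relations, the values of $\Delta$ are the maximal minors of a $3N\times6N$ matrix $M$ whose columns in $S(0)$ form the identity matrix. Label the rows by the sites of $S(0)$ in the window. Let $M^{ij}_{mn}$ be the entry in row $(j,-n-\half)$ and column $(i,m+\half)$, where $i,j\in\{1,2,3\}$.

The number of sites of $S(0)$ in the window lying strictly between these two sites is $n+(i-j)N$ if $j\le i$, and $(j-i)N-1-n$ if $j>i$. So $(-1)^nM^{ij}_{mn}$ equals $\Delta(S^{ij}_{mn})$ in the first case and $-\Delta(S^{ij}_{mn})$ in the second. Equivalently,
\[
(-1)^nM^{ij}_{mn}=g_ig_jB^{ij}_{mn},\qquad (g_1,g_2,g_3)=(1,-1,1).
\]

To compute $\Delta(S(0;\vm))$, replace each column $(i,-n^i_k-\half)$ of the identity matrix by the column $(i,m^i_k+\half)$. The resulting matrix has determinant $\det_\vm(M)$, and its sequence of columns has $\sum n^i_k$ inversions. Thus $\Delta(S(0;\vm))=\det_\vm(g_ig_jB^{ij}_{mn})$. The $g_i$ cancel, since each leg contributes equally many rows and columns. For general $S$, Laplace expansion shows that $\Delta(S)$ is, up to sign, the minor of $M$ indexed by $S(0)\setminus S$ and $S\setminus S(0)$.
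\end{proof}

\subsection{Matchings of planar graphs}

\begin{Theorem}[{\cite[Theorem 3 and its weighted form]{spe}}]\label{thm:speyer}
Let a finite bipartite graph be embedded in a disc, with white boundary vertices $1,\dots,n$ in this order on the boundary circle. Suppose that there are $k$ more black vertices than internal white vertices, and give the edges positive weights. For a $k$-subset $J$ of the boundary vertices, let $\mathbb D(J)$ be the total weight of the matchings that cover all internal vertices and exactly the boundary vertices in $J$. Then the $\mathbb D(J)$ are the maximal minors of a real $k\times n$ matrix.
\end{Theorem}

The Pl\"ucker relations among the $\mathbb D(J)$ are therefore polynomial identities in the edge weights, and they hold for weights in any commutative ring.

\section{The Orbifold Vertex and the Framed Orbifold ADKMV Formula}\label{sec:statement}

\subsection{The coloured vertex}\label{sec:vertex}

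For a finitely supported $f:L\to\frac13\bZ$ put $q^f=\prod_uq_u^{f(u)}$, a monomial of degree $\sum_uf(u)$. We work in the ring of formal $\bQ$-linear combinations of such monomials having finitely many terms below each given degree. Let $\fm$ be the set of series all of whose terms have positive degree. The group $1+\fm$ has unique roots and contains each $Z_u$. So $Z^f=\prod_uZ_u^{f(u)}$ and $y^f=q^f\prod_u(y_u/q_u)^{f(u)}$ are defined, and
\begin{equation}\label{eq:lead}
y^f\in q^f(1+\fm).
\end{equation}

The legs of $\vm$ are the sets $\ell_i=\{x\in\bN^3:(x_{i+1},x_{i+2})\in\mu^i\}$. A 3D partition with legs $\vm$ is an order ideal $\pi\subset\bN^3$ consisting of $\ell_1\cup\ell_2\cup\ell_3$ and finitely many other boxes. Summing over all such $\pi$, define
\begin{equation}\label{eq:V}
V_\vm=\sum_\pi\prod_{x\in\pi}q_x^{\,1-\#\{i\,:\,x\in\ell_i\}},
\qquad
\sn_\vm=\prod_{i=1}^3\ \prod_{\substack{x\in\ell_i\\ x_i<\min(x_{i+1},x_{i+2})}}q_x .
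\end{equation}

Suppose that $G\subset SL_3(\bC)$ acts diagonally through characters $r_1,r_2,r_3\in\widehat G$, written additively. Since $r_1+r_2+r_3=0$, there is a homomorphism $\chi:L\to\widehat G$ with $\chi(e_i)=r_i$. The substitution $q_u\mapsto q_{\chi(u)}$ preserves degrees, so it may be applied to all our identities. It turns $V_\vm$ into the vertex $V^G_\vm$ of \cite[\S3.1]{bcy}.

\subsection{Main result}

By a \emph{framing} we mean a collection of scalars $\varphi_i(\gamma)$, for $i=1,2,3$ and $\gamma\in\bZ$, in any extension of the coefficient ring. The framed vertex is
\[
V^\varphi_\vm=\frac{\sn_\vm V_\vm}{Z_0}\prod_{i=1}^3\prod_{(a,b)\in\mu^i}\varphi_i(a-b).
\]
The usual framing factor $\sq^{a_i\kappa_{\mu^i}/2}$ of \cite{wyz} corresponds to $\varphi_i(\gamma)=\sq^{a_i\gamma}$.

\begin{Theorem}\label{thm:framed}
For every framing and every $\vm$ we have $V^\varphi_\vm=\langle\vm|A^\varphi\rangle$, where
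\[
(A^\varphi)^{ij}_{mn}=A^{ij}_{mn}\prod_{a=0}^m\varphi_i(a)\prod_{b=1}^n\varphi_j(-b)
\]
and $A^{ij}_{mn}$ is given by \eqref{eq:A}.
\end{Theorem}

Theorem \ref{thm:main1} is the case $\varphi=1$. The proof has four steps.

\subsubsection{Step 1. Extension to all charges}
We extend $\sn_\vm V_\vm$ to a function $\Delta$ on all configurations by moving the corner of the octant (\S\ref{sec:height}).

\subsubsection{Step 2. Pl\"ucker relations}
We write $\Delta$ as a limit of dimer partition functions on large triangles, and deduce that it is a Pl\"ucker family (\S\ref{sec:triangle}).

\subsubsection{Step 3. Change of variables}
We rescale $\Delta$ to a Pl\"ucker family $\tD$ whose values at all the $S(p)$ are monomials in the $y_u$ (\S\ref{sec:dress}).

\subsubsection{Step 4. The entries of the determinant}
By Lemma \ref{lem:giambelli}, $\tD$ is determined by its values at the $S^{ij}_{mn}$. We compute these from two instances of \eqref{eq:three} (\S\ref{sec:diag} and \S\ref{sec:off}).

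\section{Pl\"ucker Relations for the Coloured Vertex}\label{sec:plucker}

In this section we carry out the first two steps and prove Theorem \ref{thm:main3}.

\subsection{Height functions and the vertex with charges}\label{sec:height}

Write $\mathbf 1=(1,1,1)$ and $|x|=x_1+x_2+x_3$. Each $u\in L$ has a unique representative $\bar u\in\bN^3$ with a zero coordinate. An \emph{upper set} is a nonempty proper subset $I\subset\bZ^3$ with $I+\bN^3=I$. It is determined by its height function
\[
h_I(u)=\min\{t\in\bZ:\bar u+t\mathbf 1\in I\}.
\]

Let $S=S(p;\vm)$ and choose a representative $p\in\bZ^3$. Define
\[
C_i=\{x\in\bZ^3:(x_{i+1}-p_{i+1},\,x_{i+2}-p_{i+2})\in\bN^2\setminus\mu^i\},\qquad I_S=C_1\cap C_2\cap C_3 .
\]
Let $\cI(S)$ be the collection of upper sets that differ from $I_S$ in finitely many points. If $x\in I\in\cI(S)$, then $x+te_i\in I_S$ for large $t$, whence $x\in C_i$. Thus $I\subset I_S$. It follows that $\pi\mapsto p+(\bN^3\setminus\pi)$ is a bijection from the 3D partitions with legs $\vm$ onto $\cI(S)$.

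Put $\rho_i(\gamma)=\gamma e_{i+1}$ for $\gamma\ge0$ and $\rho_i(\gamma)=-\gamma e_{i+2}$ for $\gamma\le0$. The set
\[
\Omega_i=\{u\in L:\bar u_{i+1}\bar u_{i+2}=0\}
\]
is the disjoint union of the rays $\rho_i(\gamma)+\bN e_i$, $\gamma\in\bZ$. On such a ray $c_i=\gamma$, and $h_{C_i}$ takes the constant value
\begin{equation}\label{eq:f}
f_i(\gamma)=\begin{cases}
p_{i+2}+\#\{s\in S^i:s>\gamma\},&\gamma\ge0,\\
p_{i+1}+\#\{s\notin S^i:s<\gamma\},&\gamma\le0.
\end{cases}
\end{equation}
Indeed, for $\mu^i=\emptyset$ both sides equal $\max(p_{i+1}-\gamma,p_{i+2})$ if $\gamma\ge0$, and $\max(p_{i+1},p_{i+2}+\gamma)$ if $\gamma\le0$. Adding a cell with $c_i(p+\square_i)=\gamma$ moves an element of $S^i$ from $\gamma-\half$ to $\gamma+\half$. This raises both sides by one at $\gamma$ and changes them nowhere else.

We measure heights against the reference function
\begin{equation}\label{eq:ref}
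\eta_S(u)=\sum_{i:\,u\in\Omega_i}f_i(c_i(u))-\sum_{k:\,\bar u_k=0}p_k+\frac{|p|}3\,\delta_{u,0}.
\end{equation}

\begin{Lemma}\label{lem:ref}
\begin{itemize}
\item[(a)] Replacing $p$ by $p+\mathbf 1$, and $I$ by $I+\mathbf 1$, adds $1$ to both $h_I$ and $\eta_S$.
\item[(b)] If representatives are chosen with $p_3=0$, then $S\mapsto\eta_S(u)$ is balanced for each $u$.
\item[(c)] For $I\in\cI(S)$ there is an $M$ such that $h_I(u)=\eta_S(u)=f_i(c_i(u))$ whenever $\bar u_i\ge M$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) If $\bar u$ has one, two or three zero coordinates, then $u$ lies in two, three or three of the sets $\Omega_i$. So \eqref{eq:ref} grows by $2-1$, $3-2$ or $3-3+1$.

(b) We have $p_1=-c_2(p)$ and $p_2=c_1(p)$. The charges, and the cardinalities in \eqref{eq:f}, are affine functions of $1_S$.

(c) The set $I$ lies between two translates of $\bN^3$, so $h_I$ is bounded. Also $I$ agrees with $C_i$ wherever $x_i$ is large. Hence for large $\bar u_i$ we have $u\in\Omega_i$ and $h_I(u)=h_{C_i}(u)=f_i(c_i(u))$. Now let $\{i,j,k\}=\{1,2,3\}$. Since $\bar u_i>0$, we have $u\in\Omega_j$ exactly when $\bar u_k=0$. In that case $c_j(u)=\pm\bar u_i$, and \eqref{eq:f} gives $f_j(c_j(u))=p_k$. So all other terms of \eqref{eq:ref} cancel.
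\end{proof}

By (a) and (c), the function $h_I-\eta_S$ is finitely supported and independent of the representative $p$. We define
\[
\Delta(S)=\sum_{I\in\cI(S)}q^{h_I-\eta_S},\qquad \xi_S=h_{I_S}-\eta_S .
\]
Then
\begin{equation}\label{eq:Delta}
\Delta(S)=q^{\xi_S}\sum_{I\in\cI(S)}\ \prod_{x\in I_S\setminus I}q_x\ \in\ q^{\xi_S}(1+\fm).
\end{equation}
Thus $\Delta(S(p;\vm))$ is a monomial times $V_\vm|_{q_u\mapsto q_{u+p}}$. Two special cases are
\begin{equation}\label{eq:special}
\Delta(S(p))=q^{\xi_{S(p)}}Z_p,\qquad \Delta(S(0;\vm))=\sn_\vm V_\vm .
\end{equation}
To see the second, take $p=0$. Then $h_I(u)$ counts the boxes of $\pi$ in the class $u$. The $i$-th summand of \eqref{eq:ref} counts the boxes $x\in\ell_i$ in this class with $x_i\ge\min(x_{i+1},x_{i+2})$. In $V_\vm$ all boxes of $\ell_i$ are subtracted, and $\sn_\vm$ restores the remaining ones.

\subsection{Dimers on a triangle}\label{sec:triangle}

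\begin{Proposition}\label{prop:plucker}
The function $\Delta$ is a Pl\"ucker family.
\end{Proposition}

\begin{proof}
Regard $L$ as the triangular lattice with directed edges $u\to u+e_i$. Every unit triangle is a directed $3$-cycle. Given $h:L\to\bZ$, put $H(u)=3h(u)+|\bar u|$, the coordinate sum of $\bar u+h(u)\mathbf 1$. Then $h$ is the height function of an upper set if and only if $H(u+e_i)\le H(u)+1$ for all $u$ and $i$. The increments of $H$ are congruent to $1$ modulo $3$, and they sum to zero around a unit triangle. So the condition says that the increments around each unit triangle are $1,1,-2$ in some order. Call an edge \emph{marked} if its increment is $-2$.

Fix one relation \eqref{eq:plucker}. It involves finitely many configurations $S$, and we choose their representatives with $p_3=0$. Take $N$ so large that for each of them Lemma \ref{lem:ref}(c) holds for $I_S$ with $M=N$, and $S$ agrees with $S(0)$ at all sites with $|s|>N$. Consider the triangle
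\[
T=\{u\in L:c_1(u),c_2(u),c_3(u)\ge-N\}.
\]
If $c_{i+1}(u)\le-N$ then $\bar u_i\ge N$. Hence $h_{I_S}=\eta_S$ outside the interior of $T$.

The side $c_{i+1}=-N$ consists of the edges $u\to u+e_{i+1}$ with $c_i(u)=s-\half$, where $-N<s<2N$. Label such an edge by the site $(i,s)$. This side ends at the corner where the next one begins, so the labels follow the boundary in lexicographic order. At the point of this side with $c_i=\gamma$ we have $\eta_S=f_i(\gamma)$, and $|\bar u|$ equals $N+\gamma$ for $\gamma\ge0$ and $N-2\gamma$ for $\gamma\le0$. By \eqref{eq:f}, the edge $(i,s)$ is therefore marked for $h=\eta_S$ if and only if $(i,s)\in S$. At the corner $u_*=(N,2N,0)$ we have $\eta_S(u_*)=p_3=0$.

Call a set of edges of $T$ a \emph{marking} if it contains exactly one edge of every unit triangle of $T$. Since $T$ is simply connected, markings correspond bijectively to height functions on $T$ with $h(u_*)=0$. Such a function equals $\eta_S$ on the boundary exactly when the marked boundary edges are those labelled by elements of $S$. In that case it extends by $h_{I_S}$ to a height function on $L$, because an edge with one end in the interior of $T$ has both ends in $T$. So these markings correspond to the sets $I\in\cI(S)$ with $h_I=h_{I_S}$ outside the interior of $T$. Let $\Delta_N(S)$ be the part of the sum $\Delta(S)$ that they contribute. Then $\Delta_N(S)\to\Delta(S)$ degree by degree as $N\to\infty$.

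Place a black vertex in each unit triangle pointing the same way as $T$, a white vertex in each other unit triangle of $T$, and a white boundary vertex on each boundary edge. Join adjacent ones. This graph satisfies the hypotheses of Theorem \ref{thm:speyer} with $k=3N$ and $n=9N$. Its edges correspond to the edges of $T$, and its matchings covering all internal vertices correspond to markings.

It remains to choose edge weights. For each $u\in T$ fix a simple directed path in $T$ from $u_*$ to $u$; one exists because every edge lies on a directed $3$-cycle. Summing increments along the path shows that $h(u)$ is a constant, independent of the marking, minus the number of marked edges on the path. Give an edge the weight $\prod q_u^{-1}$, over those $u$ whose path contains it. Then
\[
\Delta_N(S)=C\cdot\prod_{u\in T}q_u^{-\eta_S(u)}\cdot\mathbb D\big(\{(i,s)\in S:-N<s<2N\}\big),
\]
with a monomial $C$ independent of $S$. The middle factor is balanced by Lemma \ref{lem:ref}(b). By Theorem \ref{thm:speyer}, $\Delta_N$ satisfies the chosen relation. Now let $N\to\infty$.
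\end{proof}

\subsection{KP integrability}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
Apply Lemma \ref{lem:giambelli} to $\Delta/Z_0$. It shows that $\sum_S\pm\Delta(S)|S\rangle$, with suitable signs, is $Z_0$ times a Bogoliubov transform. By \eqref{eq:bogdet} and \eqref{eq:special}, the coefficient of $|\vm\rangle$ is $\sn_\vm V_\vm$. The other coefficients are described by \eqref{eq:Delta}. This proves the first two assertions.

For the last one, split the sites of the $i$-th leg into residue classes modulo $N_i$. Identify each class with $\bZ+\half$ by the increasing bijection that preserves signs. This renames the creators as those of $N_1+N_2+N_3$ fermions, and a Bogoliubov transform remains a Bogoliubov transform. The splitting is the abacus construction. The partitions of the resulting Maya diagrams form the $N_i$-quotient of $\mu^i$, and their charges encode $c_i(p)$ and the $N_i$-core of $\mu^i$.
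\end{proof}

\section{Proof of the Orbifold ADKMV Formula}\label{sec:proof}

In this section we solve the Pl\"ucker relations, which completes Steps 3 and 4.

\subsection{The change of variables}\label{sec:dress}

For a function $f$ on $L$ put
\[
(\cD f)(v)=\sum_{i=1}^3\big(f(v-e_i)-f(v+e_i)\big).
\]
By \eqref{eq:ZyD}, for finitely supported $f$ we have
\begin{equation}\label{eq:yq}
y^f=q^fZ^{\cD f}.
\end{equation}

\begin{Lemma}\label{lem:D}
\begin{itemize}
\item[(a)] $\cD\eta_S$ is finitely supported, and $S\mapsto\cD\eta_S$ is balanced.
\item[(b)] $\cD h_{p+\bN^3}=1_{\{p\}}-1_{\{0\}}$.
\item[(c)] $\cD1_{u+\bN e_i}$ is finitely supported, and $Z^{\cD1_{u+\bN e_i}}=D_i(u)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Each $c_j$ takes the values $0,1,-1$ on $e_1,e_2,e_3$, in some order. So $\cD$ annihilates every function of a single $c_j$. Together with Lemma \ref{lem:ref} this proves (a).

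For (b), let $g(u)=|\bar u|$. Since $3h_{p+\bN^3}(u)=g(u-p)-g(u)+|p|$, it suffices to show that $\cD g=3\cdot1_{\{0\}}$. At $0$ this follows from $g(-e_i)=2$ and $g(e_i)=1$. If $v\ne0$, choose $i$ with $\bar v_i>0$. The six neighbours of $v$ then lie in $\Omega_i$. On $\Omega_i$ we have $g=\frac32|c_i|+\half(c_{i+2}-c_{i+1})$, so $(\cD g)(v)=0$.

For (c), write $E(v)=1_{v+\bN e_i}$, so that $\cD E(u)=\sum_j\big(E(u+e_j)-E(u-e_j)\big)$. We have $E(v)-E(v+e_i)=1_{\{v\}}$, and in $L$ we have $-e_{i+2}=e_{i+1}+e_i$ and $-e_{i+1}=e_{i+2}+e_i$. Therefore
\[
\cD E(u)=1_{\{u+e_{i+1}\}}+1_{\{u+e_{i+2}\}}-1_{\{u\}}-1_{\{u-e_i\}}.\qedhere
\]
\end{proof}

Define
\[
\tD(S)=\frac{\Delta(S)}{Z_0\,Z^{\cD\eta_S}},\qquad \tau(p)=\tD(S(p)).
\]

\begin{Proposition}\label{prop:dress}
The function $\tD$ is a Pl\"ucker family, and
\[
\tD(S)\in y^{\xi_S}(1+\fm),\qquad \tau(p)=y^{\xi_{S(p)}},\qquad \tau(0)=1.
\]
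Moreover,
\begin{equation}\label{eq:undress}
\sn_\vm V_\vm=Z_0\cdot\tD(S(0;\vm))\prod_{i=1}^3\prod_{(a,b)\in\mu^i}D_i(\rho_i(a-b)).
\end{equation}
\end{Proposition}

\begin{proof}
The first claim follows from Proposition \ref{prop:plucker} and Lemma \ref{lem:D}(a), and the second from \eqref{eq:lead} and \eqref{eq:Delta}. For $S=S(p)$ we have $I_S=p+\bN^3$. So \eqref{eq:yq}, Lemma \ref{lem:D}(b) and \eqref{eq:special} give
\[
y^{\xi_S}=q^{\xi_S}\,\frac{Z_p}{Z_0\,Z^{\cD\eta_S}}=\tau(p).
\]
Clearly $\xi_{S(0)}=0$. Finally, for $S=S(0;\vm)$ we have $\eta_S=\sum_i\sum_{(a,b)\in\mu^i}1_{\rho_i(a-b)+\bN e_i}$. Now \eqref{eq:undress} follows from Lemma \ref{lem:D}(c) and \eqref{eq:special}.
\end{proof}

\subsection{Computing the diagonal entries}\label{sec:diag}

The rays $u+\bN e_i$ and $\rho_i(c_i(u))+\bN e_i$ lie on the same line of $L$, so we can define the monomial
\[
\theta_i(u)=y^{f},\qquad f=1_{u+\bN e_i}-1_{\rho_i(c_i(u))+\bN e_i}.
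\]
It is characterized by
\begin{equation}\label{eq:theta}
\theta_i(u)=y_u\,\theta_i(u+e_i),\qquad \theta_i(\rho_i(\gamma))=1 .
\end{equation}
Let $S=S_i(p;\mu)$. Adding a cell $\square$ to $\mu$ adds $1_{u+\bN e_i}$ to $h_{I_S}$ and $1_{\rho_i(c_i(u))+\bN e_i}$ to $\eta_S$, where $u=p+\square_i$. Hence
\begin{equation}\label{eq:onelegmon}
y^{\xi_{S_i(p;\mu)}}=\tau(p)\prod_{\square\in\mu}\theta_i(p+\square_i).
\end{equation}

\begin{Proposition}\label{prop:hook}
If $\mu$ is empty or a hook, then for all $p\in L$,
\[
\tD(S_i(p;\mu))=\tau(p)\,R^i_\mu(p)\prod_{\square\in\mu}\theta_i(p+\square_i).
\]
In particular $\tD(S^{ii}_{mn})=F^{ii}_{mn}$.
\end{Proposition}

\begin{proof}
Let $\tR_\mu(p)$ be the quotient of $\tD(S_i(p;\mu))$ by the monomial \eqref{eq:onelegmon}. By Proposition \ref{prop:dress}, $\tR_\mu(p)\in1+\fm$ and $\tR_\emptyset(p)=1$. We must show that $\tR_\mu=R^i_\mu$.

Let $\mu=(m|n)$ and $c_j=c_j(p)$. Apply \eqref{eq:three} to
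\[
\sigma_1=(i,c_i-n-\tfrac12),\quad\sigma_2=(i,c_i+m+\tfrac12),\quad
\sigma_3=(i+1,c_{i+1}+\tfrac12),\quad\sigma_4=(i+2,c_{i+2}-\tfrac12)
\]
and $U=S(p)\setminus\{\sigma_1,\sigma_4\}$. Reading off the charges by \eqref{eq:c}, we obtain
\[
\tau(p-e_i)\,\tD(S_i(p;\mu))
=\tD\big(S_i(p+e_{i+1};(m))\big)\,\tD\big(S_i(p+e_{i+2};(1^n))\big)+\tau(p)\,\tD(S_i(p-e_i;\mu)).
\]
Divide by $\tau(p-e_i)$ and by the monomial \eqref{eq:onelegmon}. By \eqref{eq:theta} the result is
\begin{equation}\label{eq:rec}
\tR_\mu(p)=\alpha\,\tR_{(m)}(p+e_{i+1})\,\tR_{(1^n)}(p+e_{i+2})+\beta(p)\,\tR_\mu(p-e_i),
\qquad\beta(p)=\prod_{\square\in\mu}y_{p+\square_i-e_i}.
\end{equation}
Here $\alpha=y^f$ for some finitely supported $f$, because all values of $\tau$ are monomials in the $y_u$. Since $\beta(p)\in\fm$, equation \eqref{eq:rec} forces $\alpha\in1+\fm$. By \eqref{eq:lead} this means that $f=0$, so $\alpha=1$.

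The series $R^i_\mu$ satisfy the same recursion. Indeed, if $\kappa$ in \eqref{eq:R} vanishes at the corner of the hook, then its values on the rest of the row and on the rest of the column are independent. These maps give the first term. Otherwise all values of $\kappa$ are positive, and subtracting $1$ from them gives the second term.

By induction on the size of $\mu$, the difference $\delta=\tR_\mu-R^i_\mu$ satisfies $\delta(p)=\beta(p)\delta(p-e_i)$ for all $p$. Each $\delta(p)$ lies in $\fm$, and the terms of $\beta(p)$ have degree at least $1$. Iterating gives $\delta=0$.

Finally, $S^{ii}_{mn}=S_i(0;(m|n))$. Every cell of a hook has $\square_i=\rho_i(\gamma)$ for some $\gamma$, so $\theta_i(\square_i)=1$.
\end{proof}

\subsection{Computing the off-diagonal entries}\label{sec:off}

We need the monomials $\tau(p)$ only along the coordinate axes.

\begin{Lemma}\label{lem:axis}
For $l\ge0$ and $k=1,2,3$,
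\[
\frac{\tau((l+1)e_k)}{\tau(le_k)}=y_0^{-1/3}\prod_{t=1}^ly_{te_k}^{-1},\qquad
\frac{\tau(-(l+1)e_k)}{\tau(-le_k)}=y_0^{1/3}\prod_{0\le a,b\le l}y_{ae_{k+1}+be_{k+2}}^{-1}.
\]
\end{Lemma}

\begin{proof}
By cyclic symmetry we may take $k=3$. Let $S=S(p)$ with $p=(0,0,t)$, $t\in\bZ$. Write $\bar u=(a,b,d)$ and $z_+=\max(z,0)$. At $u$ we have
\[
h_{I_S}=\max(-a,-b,t-d),\qquad h_{C_1}=\max(-b,t-d),\qquad h_{C_2}=\max(-a,t-d),
\]
while $h_{C_3}$ vanishes on $\Omega_3$.

If $d=0$, then $u\in\Omega_1\cap\Omega_2$, and \eqref{eq:ref} gives
\[
\xi_S(u)=\max(-a,-b,t)-\max(-a,t)-\max(-b,t)+t-\tfrac t3\delta_{u,0}
=-\big(-t-\max(a,b)\big)_+-\tfrac t3\delta_{u,0}.
\]

If $d>0$, then $ab=0$ and $h_{I_S}(u)=(t-d)_+$. The point $u$ lies in $\Omega_1$ exactly when $b=0$, and in $\Omega_2$ exactly when $a=0$. Each of these conditions contributes $(t-d)_+$ to $\eta_S(u)$. So $\xi_S(u)=-(t-d)_+$ if $a=b=0$, and $\xi_S(u)=0$ otherwise.

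Since $\tau(p)=y^{\xi_S}$, the lemma follows on comparing consecutive values of $t$.
\end{proof}

\begin{Proposition}\label{prop:off}
For $i\ne j$ we have $\epsilon_{ij}\tD(S^{ij}_{mn})=F^{ij}_{mn}$.
\end{Proposition}

\begin{proof}
Let $k$ be the third index, and let $p_l\in L$ have charges $c_i=l$, $c_j=-l$, $c_k=0$. By \eqref{eq:c}, $p_l=-le_k$ if $j=i+1$, and $p_l=le_k$ if $j=i-1$. For $0\le l\le\min(m,n)$ put
\[
X_l=\big(S(p_l)\cup\{(i,m+\tfrac12)\}\big)\setminus\{(j,-n-\tfrac12)\},\qquad
Y_l=\frac{\tD\big(S_i(p_{l+1};(m-l))\big)\,\tD\big(S_j(p_{l+1};(1^{n-l}))\big)}{\tau(p_l)\,\tau(p_{l+1})}.
\]

For $l<\min(m,n)$, apply \eqref{eq:three} to
\[
\sigma_1=(i,l+\tfrac12),\quad\sigma_2=(i,m+\tfrac12),\quad\sigma_3=(j,-n-\tfrac12),\quad\sigma_4=(j,-l-\tfrac12)
\]
and $U=S(p_l)\setminus\{\sigma_3,\sigma_4\}$. After division by $\tau(p_l)\tau(p_{l+1})$ it reads
\[
\frac{\tD(X_l)}{\tau(p_l)}=\frac{\tD(X_{l+1})}{\tau(p_{l+1})}+Y_l .
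\]
For $l=\min(m,n)$ we have $\tD(X_l)/\tau(p_l)=Y_l$. Indeed, $X_l=S_j(p_{l+1};(1^{n-l}))$ if $l=m$, and $X_l=S_i(p_{l+1};(m-l))$ if $l=n$. Since $X_0=S^{ij}_{mn}$, it follows that $\tD(S^{ij}_{mn})=\sum_lY_l$. By Proposition \ref{prop:hook},
\[
Y_l=R^i_{(m-l)}(p_{l+1})\,R^j_{(1^{n-l})}(p_{l+1})\cdot\frac{\tau(p_{l+1})}{\tau(p_l)}
\prod_{a=0}^{m-l-1}\theta_i(p_{l+1}+ae_{i+1})\prod_{b=0}^{n-l-1}\theta_j(p_{l+1}+be_{j+2}).
\]

Suppose first that $j=i-1$. Then $e_{i+1}=e_{j+2}=e_k$ and $p_{l+1}=(l+1)e_k$. All factors $\theta$ equal $1$ by \eqref{eq:theta}. Lemma \ref{lem:axis} gives $\sum_lY_l=-F^{i,i-1}_{mn}$.

Suppose now that $j=i+1$. Then $e_{i+1}=e_j$, $e_{j+2}=e_i$, and $p_{l+1}=(l+1)(e_i+e_j)$ in $L$. By Lemma \ref{lem:axis} and \eqref{eq:theta}, the quotient of $\tau$'s and the two products of $\theta$'s are, in this order,
\[
y_0^{1/3}\prod_{\substack{0\le a\le l\\0\le b\le l}}y_{ae_i+be_j}^{-1},\qquad
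\prod_{\substack{0\le a\le l\\ l<b\le m}}y_{ae_i+be_j}^{-1},\qquad
\prod_{\substack{l<a\le n\\0\le b\le l}}y_{ae_i+be_j}^{-1}.
\]
The three index sets partition the index set in \eqref{eq:F}. Hence $\sum_lY_l=F^{i,i+1}_{mn}$.
\end{proof}

\subsection{Matching with the Bogoliubov transform}

\begin{proof}[Proof of Theorems \ref{thm:framed} and \ref{thm:main1}]
Apply Lemma \ref{lem:giambelli} to $\tD$. By Propositions \ref{prop:hook} and \ref{prop:off}, the array $B$ of that lemma is $F$. So \eqref{eq:undress} becomes
\begin{equation}\label{eq:det}
\sn_\vm V_\vm=Z_0\cdot\det\nolimits_\vm(F)\prod_{i=1}^3\prod_{(a,b)\in\mu^i}D_i(\rho_i(a-b)).
\end{equation}
On the $k$-th diagonal hook of $\mu^i$, the difference $a-b$ runs once through $-n^i_k,\dots,m^i_k$. Absorb the factors $D_i(\rho_i(\gamma))\varphi_i(\gamma)$ with $0\le\gamma\le m^i_k$ into the row $(i,k)$ of the determinant, and those with $-n^i_k\le\gamma<0$ into the column $(i,k)$. This gives
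\[
V^\varphi_\vm=\det\nolimits_\vm\big((-1)^n(A^\varphi)^{ij}_{mn}\big),
\]
which equals $\langle\vm|A^\varphi\rangle$ by \eqref{eq:bogdet}.
\end{proof}

\section{Closed Formulas for Finite Groups}\label{sec:finite}

We now apply the substitution $q_u\mapsto q_{\chi(u)}$ of \S\ref{sec:vertex}. The series $Z_u$, $y_u$, $D_i(u)$ and $R^i_\mu(u)$ then depend only on $\chi(u)\in\widehat G$.

\subsection{Summation of the hook series}

Let $o_i$ be the order of $r_i$, and let $\mu$ be a hook, with its cells ordered coordinatewise. Every weakly increasing $\kappa:\mu\to\bN$ can be written uniquely as
\[
\kappa=\sum_{\square\in\mu}d_\square\,1_{\{\square'\in\mu\,:\,\square'\ge\square\}},\qquad d_\square\in\bN .
\]
Call $\kappa$ \emph{reduced} if all $d_\square<o_i$. Raising $d_\square$ by $o_i$ multiplies the corresponding term of \eqref{eq:R} by
\[
Q_\square=\prod_{\square'\ge\square}\ \prod_{t=1}^{o_i}y_{u+\square'_i-te_i}
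=\prod_{\square'\ge\square}\ \prod_{t=1}^{o_i}q_{u+\square'_i-te_i}.
\]
The second equality holds because $y_v/q_v=D_i(v)/D_i(v+e_i)$ by \eqref{eq:ZyD}, and this telescopes over a period. Therefore
\begin{equation}\label{eq:rational}
R^i_\mu(u)=\frac1{\prod_{\square\in\mu}(1-Q_\square)}\ \sum_{\kappa\ \mathrm{reduced}}\ \prod_{\square\in\mu}\prod_{t=1}^{\kappa(\square)}y_{u+\square_i-te_i},
\end{equation}
where the sum is finite.

The cube roots in \eqref{eq:F} disappear from $\det_\vm(F)$. Indeed, along each cycle of a permutation, the numbers of steps $i\to i+1$ and $i\to i-1$ differ by a multiple of $3$. Each $y_u/q_u$ and each $D_i(u)$ is a Laurent monomial in the $Z_r$. So \eqref{eq:F}, \eqref{eq:det} and \eqref{eq:rational} prove the first assertion of Theorem \ref{thm:main2}.

For example, let $G=\bZ_3$ act with weights $(1,1,1)$, so that $\bC^3/G$ is resolved by local $\mathbb P^2$. Then $y_r=q_r(Z_{r+1}/Z_{r-1})^3$, and
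\[
V^{\bZ_3}_{(1),\emptyset,\emptyset}=\frac{Z_1^2}{Z_2}\cdot\frac{1+y_2+y_1y_2}{1-q_0q_1q_2}
=\frac{Z_1^3+q_2Z_0^3+q_1q_2Z_2^3}{(1-q_0q_1q_2)\,Z_1Z_2}.
\]

\subsection{The $\bZ_2\times\bZ_2$ vertex}

Let $G=\bZ_2\times\bZ_2$, so that $r_1,r_2,r_3$ are the three nonzero characters. Write $z_i=q_{r_i}$ and $Q=q_0z_1z_2z_3$. Put $M(x)=\prod_{n\ge1}(1-xQ^n)^{-n}$ and $\tM(x)=M(x)M(x^{-1})$. Young's formula \cite[Theorem 1.5]{you} is
\begin{equation}\label{eq:young}
Z_0=M(1)^4\,\frac{\tM(z_1z_2)\,\tM(z_1z_3)\,\tM(z_2z_3)}{\tM(-z_1)\,\tM(-z_2)\,\tM(-z_3)\,\tM(-z_1z_2z_3)},
\end{equation}
and $Z_r$ is obtained from $Z_0$ by the permutation $q_s\mapsto q_{s+r}$ of the variables.

Since $-r_i=r_i$, we have $y_u=q_u$ and $D_i(u+e_{i+1})=D_i(u+e_{i+2})=D_i(u)^{-1}$. Put $d(\mu)=\sum_{(a,b)\in\mu}(-1)^{a-b}$. Then \eqref{eq:det} becomes
\begin{equation}\label{eq:klein}
V^{\bZ_2\times\bZ_2}_\vm=Z_0\prod_{i=1}^3\Big(\frac{Z_{r_{i+1}}Z_{r_{i+2}}}{Z_0\,Z_{r_i}}\Big)^{d(\mu^i)}\cdot\frac{\det\nolimits_\vm(F)}{\sn_\vm}.
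\end{equation}
Here the $Z_r$ are the products \eqref{eq:young}, and the entries of $F$ are the rational functions given by \eqref{eq:F} and \eqref{eq:rational} with $y=q$ and $o_i=2$. This completes the proof of Theorem \ref{thm:main2}.

For instance, with $R_i=(1+z_i)/(1-q_0z_i)$,
\[
V^{\bZ_2\times\bZ_2}_{\emptyset,\emptyset,(1)}=\frac{Z_{r_1}Z_{r_2}}{Z_{r_3}}\,R_3,\qquad
V^{\bZ_2\times\bZ_2}_{(1),(1),(1)}=\frac{Z_{r_1}Z_{r_2}Z_{r_3}}{Z_0^2}\Big(R_1R_2R_3+\frac{R_1+R_2+R_3-1}{q_0}+\frac1{q_0^2}\Big).
\]
The first of these agrees with the smallest case of the staircase formula in \cite{lin2}.

\subsection{The trivial group}\label{sec:trivial}

We finish by deducing Theorem \ref{thm:wyz} and its framed version. Let all $q_u$ equal $q$, and put $\sq=q^{-1}$. In our conventions the formula of Okounkov, Reshetikhin and Vafa \cite{orv} (also the case $n=1$ of \cite[Theorem 12]{bcy}) reads
\[
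W_\vm(\sq)=\frac{V_\vm}{Z_0}\prod_{i=1}^3\prod_{(a,b)\in\mu^i}q^{b+1/2}.
\]
Since $\sn_\vm=\prod_i\prod_{(a,b)\in\mu^i}q^{\min(a,b)}$, this says that $W_\vm(\sq)=V^\varphi_\vm$ with $\varphi_i(\gamma)=q^{1/2+(-\gamma)_+}$. Here $y_u=q$ and $D_i=1$. So Theorem \ref{thm:framed} gives the coefficients
\[
(A^\varphi)^{ij}_{mn}=(-1)^nq^{n(n+1)/2+(m+n+1)/2}F^{ij}_{mn}.
\]
Write $(q)_m=\prod_{k=1}^m(1-q^k)$ and $K=m+n-l$. By \eqref{eq:F} and \eqref{eq:rational},
\[
F^{ii}_{mn}=\frac1{(1-q^{m+n+1})(q)_m(q)_n},\quad
F^{i,i+1}_{mn}=\sum_l\frac{q^{1/3-(l+1)(K+1)}}{(q)_{m-l}(q)_{n-l}},\quad
F^{i,i-1}_{mn}=-\sum_l\frac{q^{-1/3-l}}{(q)_{m-l}(q)_{n-l}}.
\]
On the other hand $[k]=q^{-k/2}(1-q^k)$, and hence
\[
\frac{\sq^{(m(m+1)-n(n+1))/4}}{[m-l]!\,[n-l]!}=\frac{q^{n(n+1)/2-l(K+1)/2}}{(q)_{m-l}(q)_{n-l}}.
\]
The case $l=0$ shows that $(A^\varphi)^{ii}_{mn}=\mathsf A^{ii}_{mn}$. The off-diagonal coefficients agree with \eqref{eq:adkmv} term by term, because
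\begin{align*}
\tfrac{m+n+1}2+\tfrac13-(l+1)(K+1)&=-\tfrac{l(K+1)}2-\tfrac16-\tfrac{(l+1)K}2,\\
\tfrac{m+n+1}2-\tfrac13-l&=-\tfrac{l(K+1)}2+\tfrac16+\tfrac{(l+1)K}2 .
\end{align*}
Multiplying $\varphi_i(\gamma)$ by $\sq^{a_i\gamma}$ multiplies the coefficients by $\sq^{(a_im(m+1)-a_jn(n+1))/2}$. This is the framed ADKMV formula of \cite{dz1,wyz}.

\end{document}
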